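# Quantum criticality of 1D spin-1 bosons away from the integrable line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the quantum critical equation of state of one-dimensional spin-1 bosons with bound singlet pairs when the density-density coupling $c_0$ exceeds the spin-exchange coupling $c_2$, so that no Bethe ansatz is available. Near the point where the paired, ferromagnetic and vacuum phases meet, the pressure converges at every scaled temperature to that of mutually impenetrable particles of masses $m$ and $2m$. This differs from the sum of two Tonks-Girardeau pressures found at $c_0=c_2$. In the scaling limit the mixed phase collapses onto a first-order line, across which the density jumps by the universal factor $2^{4/3}$. The transitions out of the vacuum keep $z=2$ and $\nu=1/2$. For $c_0<c_2$ a trimer appears, so the integrable line separates two different kinds of low-density physics.

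---

Spinor Bose gases combine superfluidity with magnetism [1], and in one dimension (1D) they give a tractable setting for quantum criticality. The spin-1 gas is integrable when $c_0=c_2$ [2,3]. Its ground state is then a liquid of singlet pairs ($S$), a ferromagnet ($F$) or a mixture of the two [4].

Kuhn, Guan, Foerster and Batchelor [5,6] obtained the low-density equation of state on this line from the thermodynamic Bethe ansatz. They found two weakly coupled Tonks-Girardeau gases, a mixed core in a harmonic trap, and $z=2$, $\nu=1/2$ at all four phase boundaries. They also stated, without derivation, that the exponents persist for $c_0\ne c_2$. Köper and Gasenzer [7] recently found a similar phase diagram in a larger integrable model.

Much less is known without integrability. The rigorous 1D dilute-gas expansions of Ref. [8] concern ground states of repulsive gases, which have no pairs. Few-body studies show that breaking integrability lets an atom reflect from a dimer [9], and Cui and Ho [10] argued that repulsive particles of unequal mass tend to separate.

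In this paper we prove a scaling limit for the non-integrable gas, in the thermodynamic limit and at zero and positive temperature. It covers the whole range $c_2<c_0<2c_2$ and does not use the string hypothesis. Most proofs are given in the appendices.

***The model and its equation of state.*** — With $\hbar=2m=k_B=1$, the Hamiltonian is

$$\mathcal H=-\sum_{i=1}^N\partial_i^2+\sum_{i<j}(c_0+c_2\,\mathbf S_i\cdot\mathbf S_j)\,\delta(x_i-x_j),\qquad c_0,c_2>0. \tag{1}$$

The quintet and singlet couplings are $g_2=c_0+c_2$ and $g_0=c_0-2c_2$. We assume $g_0<0$, so that a singlet pair binds, and choose the unit of length so that $g_0=-4$. The binding energy is then $2$, and $g_2-8=3(c_0-c_2)$.

At chemical potential $\mu$ and field $H$,

$$\mathcal H-\mu N-HS^z=K-\mu_1S^z-\mu_2\frac{N-S^z}{2},\qquad K=\mathcal H+N-S^z .$$

Here $\mu_1=\mu+H$ and $\mu_2=2\mu+2$ are the chemical potentials of a spin-aligned atom and of a pair. The multicritical point is $\mu_1=\mu_2=0$.

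Let $\Xi_L$ be the grand partition function between hard walls at distance $L$. At $T=0$, read $T\ln\Xi_L$ as minus the lowest eigenvalue. Inserting a wall shows that $\ln\Xi_L$ is superadditive, so the pressure is

$$p(\mu_1,\mu_2,T)=\lim_{L\to\infty}\frac TL\ln\Xi_L=\sup_L\frac TL\ln\Xi_L .$$

It is jointly convex and nondecreasing in $T$.

A Tonks-Girardeau gas of mass $sm$ has pressure

$$p_s(\mu_s,T)=-\sqrt{\frac s{4\pi}}\;T^{3/2}\,\mathrm{Li}_{3/2}(-e^{\mu_s/T}).$$

On the integrable line, Ref. [5] gives $p=p_1+p_2$ to leading order near the multicritical point.

We compare (1) with a different reference system. Let $\mathcal P$ be the pressure of the *impenetrable mixture*, whose partition function is

$$\Xi_L^{\rm imp}=\sum_{k\ge0}\ \sum_{s_1,\dots,s_k\in\{1,2\}}\mathrm{Tr}\exp\Big[\frac1T\sum_{a=1}^k\big(s_a^{-1}\partial_{X_a}^2+\mu_{s_a}\big)\Big], \tag{2}$$

with Dirichlet conditions on the simplex $0<X_1<\dots<X_k<L$.

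Keeping one species only, or removing the walls between the species, gives

$$\max(p_1,p_2)\le\mathcal P\le p_1+p_2 .$$

Thus $\mathcal P$ is finite and convex. Being also nondecreasing in $T$, it is continuous down to $T=0$. It is homogeneous of degree $3/2$ and contains no coupling constant.

**Theorem 1.** *Let $c_2<c_0<2c_2$. For all real $y_1,y_2$ and all $t\ge0$,*

$$\lim_{\epsilon\to0}\ \epsilon^{-3}\,p(\epsilon^2y_1,\epsilon^2y_2,\epsilon^2t)=\mathcal P(y_1,y_2,t). \tag{3}$$

*At zero temperature,*

$$\mathcal P(y_1,y_2,0)=\max(p_1,p_2)=\frac2{3\pi}\max\big(y_1,\,2^{1/3}y_2,\,0\big)^{3/2}. \tag{4}$$

By convexity, the scaled entropy and the scaled densities $n_s=\partial p/\partial\mu_s$ converge wherever $\mathcal P$ is differentiable. Here $n_1$ is the magnetization density and $n=n_1+2n_2$ is the total density.

***Phase diagram and trapped profiles.*** — The condition $c_0>c_2$ in Theorem 1 is sharp.

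**Theorem 2.** *If $c_0\ge c_2$, then $\mathcal H\ge-2\lfloor(N-|S^z|)/2\rfloor$ for every $N$. If $c_0<c_2$, three atoms form a spin-1 bound state with energy below $-2$.*

The integrable line is therefore exactly the trimer threshold, as equal mass is for two-component fermions [11]. For $c_0\ge c_2$ the vacuum occupies precisely the region $\mu\le\min(-1,-|H|)$. For $c_0<c_2$ the trimer has negative $K$. The point $\mu_1=\mu_2=0$ then lies inside a filled phase, and the multicritical point is absent. Self-bound droplets have also been predicted in the polar spin-1 gas at weak coupling [12].

For $c_0>c_2$, Eq. (4) replaces the sum of two pressures by their maximum. The mixed phase of the integrable gas, which fills the quadrant $\mu_1,\mu_2>0$, shrinks to the ray

$$\mu_1=2^{1/3}\mu_2 .$$

This is the equal-pressure line of two separated gases, as in Ref. [10]. Away from it the minority density is $o(\epsilon)$, while the total density is of order $\epsilon$. On its two sides,

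$$n_F=\frac{\sqrt{\mu_1}}\pi,\qquad n_S=\frac{2\sqrt{2\mu_2}}\pi=2^{4/3}n_F .$$

For a harmonic trap $V(x)$ we use the local density approximation, as in Ref. [5]. Then $\mu_s(x)=\mu_s(0)-sV(x)$, so $\mu_1-2^{1/3}\mu_2$ increases outwards. At every polarization $0<P<1$, the dilute cloud has a purely paired core and fully polarized wings. There is no mixed core, and no critical polarization at which the wings change character.

Let $\xi$ be the ratio of the core radius to the cloud radius, and put $b^2=\xi^2+2^{-4/3}(1-\xi^2)$. Integrating the two semicircular profiles gives

$$\frac{1-P}{P}=\frac{4\big[\,2^{-2/3}\,\xi\sqrt{1-\xi^2}+b^2\arcsin(\xi/b)\big]}{\arccos\xi-\xi\sqrt{1-\xi^2}} .$$

***Quantum criticality.*** — The two transitions out of the vacuum do keep the form found in Ref. [5].

**Theorem 3.** *Let $c_2<c_0<2c_2$ and fix $H\ge0$ with $H\ne1$. Put $s=2$ if $H<1$ and $s=1$ if $H>1$. As $T\to0$ with $y=\mu_s/T$ fixed,*

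$$\frac p{T^{3/2}}\to-\sqrt{\frac s{4\pi}}\,\mathrm{Li}_{3/2}(-e^y),\qquad \frac n{T^{1/2}}\to-s\sqrt{\frac s{4\pi}}\,\mathrm{Li}_{1/2}(-e^y).$$

*Hence $z=2$ and $\nu=1/2$.*

*Proof.* Let $s'$ be the other species, and fix $A>0$. For small $T$ we have $\mu_{s'}<-AT$, and raising $\mu_{s'}$ to $-AT$ cannot lower $p$. For $s'=2$ this is because $N-S^z\ge0$. For $s'=1$ it is because $p$ is even and convex in $H$ at fixed $\mu$.

Theorem 1 then gives $\limsup T^{-3/2}p\le p_s(y,1)+p_{s'}(-A,1)$, and we let $A\to\infty$. The trial states of Appendix D that contain only species $s$ give the matching lower bound. Convexity in $\mu$ gives the density. ∎

In conclusion, the picture of two independent Tonks-Girardeau gases is special to $c_0=c_2$. On one side of that line trimers remove the multicritical point. On the other side the critical equation of state is that of the impenetrable mixture, in which the two inner transitions merge into one first-order transition.

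These are statements about the limit $\epsilon\to0$ at fixed couplings. They do not exclude, at finite $\epsilon$, a mixed window whose relative width tends to zero. We expect the results of Ref. [5] to remain accurate when $|c_0-c_2|\ll n\ll1$, but we have not derived that crossover.

## Appendix A: Pair diagrams

Below, $c$ and $C$ are positive constants independent of $N$, $L$, $\epsilon$ and $q$. For ordered positions we write $r_j=x_{j+1}-x_j$.

On symmetric spin states the interaction in (1) is $g_2-c_2e_{ij}$, where $e_{ij}$ is three times the singlet projector. We embed it in a two-parameter family.

A *diagram* is a choice of $M$ disjoint pairs among $N$ labelled atoms. The operator $e_{ij}$ acts on a diagram as follows:

- If $i$ and $j$ are partners, it multiplies the diagram by $q$.
- If both are unpaired, it gives zero.
- Otherwise it pairs $i$ with $j$. It joins their two former partners, or leaves the single former partner unpaired.

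For $g,w>0$ put $q=(g+4)/w$, which need not be an integer. On diagram-valued functions define

$$\mathcal H_{g,w}=-\Delta+\sum_{i<j}(g-w\,e_{ij})\,\delta(x_i-x_j).$$

The diagonal coupling is $-4$ for partners and $g$ otherwise. The off-diagonal couplings are $-w$ or $0$.

Let $U$ be a bounded symmetric potential. With Dirichlet conditions on $[0,L]^N$, the operator $\mathcal H_{g,w}-U$ generates a compact, positivity-preserving semigroup. Let $\lambda(g,w,U)$ be its decay rate. By the Krein–Rutman theorem, $\lambda$ is an eigenvalue with nonnegative left and right eigenvectors. We need three properties.

**(a)** *$\lambda$ is nondecreasing in $g$, nonincreasing in $w$, and concave in $(g,\ln w,U)$.*

In the Feynman–Kac expansion, a path contributes $w^k\exp(-g\ell+\int U)$ times a positive weight independent of $g$, $w$ and $U$. Here $k$ counts changes of diagram and $\ell$ is the contact local time of non-partners. Monotonicity is immediate. Concavity follows from Hölder's inequality, as in Kingman's theorem [13].

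For integer $q\ge3$, consider the gas with internal states $|+\rangle$, $|-\rangle$ and $q-2$ neutral states $|a\rangle$. Set

$$e_{ij}=|\Sigma\rangle\langle\Sigma|,\qquad|\Sigma\rangle=|{+-}\rangle+|{-+}\rangle+\sum_a|aa\rangle,\qquad S^z=N_+-N_- .$$

Model (1) is the case $q=3$, $(g,w)=(g_2,c_2)$, after reversing the sign of $|-\rangle$. Let $\iota$ put $|\Sigma\rangle$ on each pair and $|+\rangle$ on each unpaired atom. This map has nonnegative entries and intertwines the two Hamiltonians.

**(b)** *For integer $q\geq3$, $\lambda$ is at least the lowest bosonic energy in the sector $S^z=N-2M$.*

Symmetrize the nonnegative eigenvector and apply $\iota$. The result is a nonzero bosonic eigenfunction with eigenvalue $\lambda$.

**(c)** *For $q=3$, every state with $\lfloor(N-|S^z|)/2\rfloor=M$ has energy at least $\lambda$.*

By symmetry take $S^z\ge0$, and drop Bose statistics. The spin semigroup preserves positivity, so the sector has a nonnegative ground state.

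Let $u$ be strictly positive on all diagrams. If $N-S^z$ is even, $\iota u$ is positive on every spin configuration of the sector. If $N-S^z$ is odd, the same holds for $S^-\iota u$, because $S^-$ annihilates singlets and turns one unpaired $|+\rangle$ into $|0\rangle$. This vector overlaps the ground state and decays at rate at least $\lambda$, which proves (c).

## Appendix B: A positive pair-creation operator

**Lemma 1.** *For every $w>0$, $\lambda(2w,w,0)\ge-2M$.*

*Proof.* We use an entry of a monodromy matrix for the Kulish–Sklyanin model [2]. Work with Cartesian components $a=1,\dots,q$, in which a pair is $\delta_{ab}$. On an auxiliary space with basis $|\alpha\rangle,|a\rangle,|\omega\rangle$, set

$$F_a=|a\rangle\langle\alpha|+|\omega\rangle\langle a|,\qquad Z=\sum_a|a\rangle\langle a|,\qquad J=Z+2|\omega\rangle\langle\omega| .$$

Let $\bar\phi,\phi$ be the symbols of the creation and annihilation fields. Put $f=\bar\phi\cdot F$, $h=w\,\phi\cdot F^{\mathsf T}$ and $\mathcal L=f+h-Z$. Define $\mathcal B$ by its normal-ordered symbol

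$$\langle\omega|\,\mathrm{P}\exp\Big(\int\mathcal L\,dx\Big)|\alpha\rangle ,$$

with larger $x$ ordered to the left.

Expanding the exponential shows that $\mathcal B$ has a nonnegative kernel whose indices are joined by Kronecker deltas. It therefore acts on symmetric diagram-valued functions for any $q>0$, with a factor $q$ per closed loop. It raises $N$ by two and $M$ by one.

Every annihilation lies between two creations, so all integrals run over bounded sets. The $F_a$ commute, so $\mathcal B$ and its transpose preserve local Lipschitz continuity. The commutator below is understood as a form on such functions.

For $g=2w$ the interaction density is $w(\bar\phi\cdot\phi)^2-\frac w2\bar\phi^2\phi^2$. By Wick's theorem, the symbol of $[\mathcal H_{2w,w},\mathcal B]$ is obtained by inserting

$$I=h''-f''+[[f,h],f]-[[h,f],h]-2f^2+2h^2$$

into the ordered exponential and integrating over the insertion point.

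The first four terms are the single contractions. They follow from

$$[[f,h],f]=w\big[\,2(\bar\phi\cdot\phi)f-\bar\phi^2\,\phi\cdot F\,\big]$$

and its transpose. The last two terms are the double contractions. They follow from $F_aF_b=\delta_{ab}|\omega\rangle\langle\alpha|$ and $g-qw=-4$. This is the only place where $q$ enters, so the calculation holds diagram by diagram for real $q$.

Let $G=[f-h,Z]$. Direct multiplication gives

$$[G,Z]=[J,\mathcal L]=f-h,\qquad[G,f+h]=2f^2-2h^2,$$

$$[[f,h],Z]=[f',f]=[h',h]=0 .$$

Hence $I=X'+[X,\mathcal L]$, where

$$X=h'-f'+[f,h]-G-J .$$

The insertion is thus a total derivative. Outside the support of the fields, $\langle\omega|X=-2\langle\omega|$ and $X|\alpha\rangle=0$. Therefore

$$\mathcal H_{2w,w}\,\mathcal B=\mathcal B\,(\mathcal H_{2w,w}-2).$$

Start from the constant function $1$ on $N-2M$ unpaired atoms. It satisfies $\mathcal H_{2w,w}1\ge0$, so $u=\mathcal B^M1$ satisfies $(\mathcal H_{2w,w}+2M)u\ge0$.

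The terms of $\mathcal B$ without annihilations show that every component of $u$ is strictly positive. By the maximum principle, the Dirichlet semigroup at time $\tau$ maps $u$ to at most $e^{2M\tau}u$. Pairing with the left eigenvector gives $\lambda\ge-2M$. ∎

*Proof of Theorem 2.* At $g_2=8$, the lower bound follows from Lemma 1 with $w=4$ and from (c). It persists for $g_2>8$ because $\mathcal H$ increases with $g_2$ at fixed $g_0$.

For three ordered atoms and $w=4$, the function $\mathcal B1$ is

$$u=e^{-r_1}(5-4e^{-r_2})\,\pi_{12}+e^{-r_2}(5-4e^{-r_1})\,\pi_{23}+e^{-r_1-r_2}\,\pi_{13},$$

where $\pi_{ij}$ is the diagram pairing $i$ with $j$. The spin-1 function $\iota u$ solves $\mathcal H\iota u=-2\iota u$ at $g_2=8$. It is bounded by $C(e^{-r_1}+e^{-r_2})$ and has a nonzero quintet component at contact.

Multiply it by a smooth cutoff at $r_1+r_2\sim\ell$. The cutoff adds $O(1/\ell)$ to the form of $\mathcal H+2$ in the relative coordinates. Lowering $g_2$ below $8$ adds a negative term that stays away from zero as $\ell\to\infty$. The form is therefore negative for large $\ell$. By the HVZ theorem [14] the continuum starts at $-2$, so there is a trimer. ∎

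## Appendix C: Repulsion between clusters

Define

$$U=\sum_{j=1}^{N-2}\frac1{(1+r_j+r_{j+1})^2}+\sum_{j=1}^{N-1}\frac{\mathbf 1(r_j>\rho)}{r_j^2},\qquad\rho=\ln q .$$

We first bound $U$ at large $q$, where neighbouring singlets are almost orthogonal. We then transfer the bound to spin 1.

**Lemma 2.** *There is $\eta>0$ such that, for all integers $q\ge5$,*

$$\lambda(20,\,24/q,\,\eta U)\ge-2M-CNq^{-1/2}.$$

*Proof.* By (b), it suffices to prove $U\le C(K+Nq^{-1/2})$ for the bosonic $q$-state gas with $g=20$.

Work in the region $x_1<\dots<x_N$, with $\|\psi\|=1$. Let $Q_j$ project atoms $j,j+1$ onto the singlet, with $Q_0=Q_N=0$ and $Q_j^\perp=1-Q_j$. Let $\|\cdot\|_j$ be the $L^2$ norm on the face $r_j=0$. Then

$$\langle\mathcal H\rangle=\sum_j\|\partial_j\psi\|^2+\sum_j\big(10\|Q_j^\perp\psi\|_j^2-2\|Q_j\psi\|_j^2\big).$$

If $\Pi_j$ projects atom $j$ onto $|+\rangle$, then

$$\|Q_jQ_{j\pm1}\|\le q^{-1},\qquad\|Q_j\Pi_j\|,\ \|Q_{j-1}\Pi_j\|\le q^{-1/2}.$$

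*Completing the square.* Put $\kappa=1+1/q$, $A_j=\kappa(Q_{j-1}-Q_j)$ and $D_j=\partial_j+A_j$. Integration by parts gives

$$\sum_j\|\partial_j\psi\|^2=\sum_j\big(\|D_j\psi\|^2-\|A_j\psi\|^2\big)+\kappa\sum_j\big(2\|Q_j\psi\|_j^2-\|Q_{j-1}\psi\|_j^2-\|Q_{j+1}\psi\|_j^2\big).$$

The projector bounds imply

$$A_j^2\le1-\Pi_j+Cq^{-1/2},\qquad|Q_{j\pm1}\psi|^2\le2|Q_j^\perp\psi|^2+2q^{-2}|Q_j\psi|^2 .$$

Since $\sum_j(1-\Pi_j)\le N-S^z$, we obtain

$$\langle K\rangle+CNq^{-1/2}\ge\sum_j\|D_j\psi\|^2+\sum_j\big(5\|Q_j^\perp\psi\|_j^2+q^{-1}\|Q_j\psi\|_j^2\big). \tag{5}$$

*Non-singlet gaps.* On any interval $(0,d)$, expanding $\int|v'-v/(2+2r)|^2\ge0$ gives

$$\int|v'|^2+\tfrac12|v(0)|^2\ge\tfrac14\int\frac{|v|^2}{(1+r)^2}. \tag{6}$$

Let $R_j$ project onto $\ker Q_j\cap\ker Q_{j+1}$. We apply (6) with $r=r_j$ in two ways:

- Take $v=R_j\psi$ and move atom $j+1$. Then $v'=R_jD_{j+1}\psi$.
- Take $v=Q_{j+1}\psi$ and move atoms $j+1$ and $j+2$ together. Then $v'=Q_{j+1}(D_{j+1}+D_{j+2})\psi+O(q^{-1})\psi$.

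In both cases the boundary value is controlled by the face terms in (5). Also $Q_j^\perp\le R_j+Q_{j+1}+q^{-1}$. Hence

$$\sum_j\int\frac{|Q_j^\perp\psi|^2}{(1+r_j)^2}\le C\big(\langle K\rangle+Nq^{-1/2}\big). \tag{7}$$

Because $Q_j^\perp+Q_{j+1}^\perp\ge1-q^{-1}$, this bounds the first sum in $U$. It also bounds the non-singlet part of the second sum.

*Stretched singlets.* Take $v=Q_j\psi$ and vary $r=r_j$ by moving atom $j$. Then $v'+v=-Q_jD_j\psi+O(q^{-1})\psi$.

Let $\beta=\min\{1,(e^r-1)/(e^\rho-1)\}$. Expanding $\int|v'+v-\beta v|^2\ge0$ gives

$$\int|v'+v|^2\ge\int(2\beta-\beta^2-\beta')|v|^2\ge\int_{r>\rho}|v|^2-\frac1{q-1}\int|v|^2 .$$

With (5), this bounds the remaining part of $U$. ∎

**Lemma 3.** *Let $c_2<c_0<2c_2$, $\Lambda=\ln(1/\epsilon)$, and take $q=\lceil\epsilon^{-6}\rceil$ in the definition of $U$. For small $\epsilon$ and all $N$, the spin-1 gas satisfies*

$$U\le C(\Lambda K+\epsilon^3N). \tag{8}$$

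*Proof.* Since $c_0>c_2$, we can choose $w$ with $c_2<w<g_2/2$. Put $\theta=\ln(w/c_2)/(2\ln q)$. As $q\to\infty$,

$$(1-\theta)\,2w+20\,\theta\to2w<g_2,\qquad w^{1-\theta}(24/q)^\theta\to\sqrt{wc_2}>c_2 .$$

By (a), we may therefore interpolate between Lemmas 1 and 2 with weights $1-\theta$ and $\theta$. This gives

$$\lambda(g_2,c_2,\theta\eta U)\ge-2M-C\theta\epsilon^3N .$$

Now apply (c), using $N-S^z\ge2M$ and $\theta\ge c/\Lambda$. ∎

## Appendix D: Proof of Eq. (3)

In this appendix the constants may also depend on $y_1$, $y_2$ and $t$. Put $R=\epsilon^{-1/2}$.

*Lower bound.* Truncate the pair wave function smoothly so that it is supported in $r<R$. Its $K$-energy is then at most $e^{-cR}$.

In a box of length $L/\epsilon$, place $k$ such pairs or spin-aligned atoms at centres $X_a=Y_a+2aR$. Take any Dirichlet wave function of the $Y_a$ on the simplex of length $L/\epsilon-2(k+1)R$.

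Distinct clusters do not interact, and distinct sequences of species have disjoint supports. Since $\epsilon R\to0$, the contribution of each sequence converges after scaling to the corresponding term of (2). The variational principle and Fatou's lemma give

$$\liminf_{\epsilon\to0}\epsilon^{-3}p\ge\frac tL\ln\Xi_L^{\rm imp}(y_1,y_2,t).$$

Let $L\to\infty$. At $t=0$ a single sequence suffices.

*Upper bound.* It is enough to treat $t>0$, because $p$ is nondecreasing in $T$ and $\mathcal P$ is continuous.

Let $\vartheta(r)$ equal $0$ for $r\le\rho$ and $\pi/2$ for $r\ge R$, and be linear in $\ln r$ in between. For each set $I$ of gaps put

$$\chi_I=\prod_{j\in I}\sin\vartheta(r_j)\prod_{j\notin I}\cos\vartheta(r_j).$$

Then $\sum_I\chi_I^2=1$, and

$$\sum_I|\nabla\chi_I|^2=2\sum_j\vartheta'(r_j)^2\le C\Lambda^{-2}U .$$

The IMS localization formula [14] and (8) give

$$\sum_I\langle\chi_I\psi,K\chi_I\psi\rangle\le(1+C/\Lambda)\langle\psi,K\psi\rangle+C\epsilon^3N\|\psi\|^2 . \tag{9}$$

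The logarithm lost in Lemma 3 is thus outweighed by the two gained from the cutoff.

On $\chi_I\psi$, the gaps in $I$ split the atoms into clusters that do not interact. The centres of mass obey Dirichlet conditions on the simplex, and all internal gaps are at most $R$.

By (9) and the min-max principle, $\Xi_L$ is at most the partition function of a gas of impenetrable clusters. A cluster of $s$ atoms has mass $sm$. Its internal levels are those of the relative part $K_{\rm rel}$ of $K$, with Dirichlet conditions at $r_j=R$. The parameters become $T'=T(1+C/\Lambda)$ and $\mu_s'=\mu_s+o(\epsilon^2)$.

Two internal levels are kept: the atom $|+\rangle$ and the lowest singlet pair. Their $K$-energies are nonnegative, and we replace them by zero. Let $z_s$ be the total Boltzmann weight of all other levels of size $s$. We claim that

$$z_s\le\exp\Big(-\frac{c\,s}{\epsilon\Lambda}\Big). \tag{10}$$

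For $s=1$, the other levels lie at $1$ and $2$. For $s=2$, they come from a one-dimensional problem on $(0,R)$. Since $g_2>0$, the $l$-th of them is at least $c\,l^2/R^2=c\,l^2\epsilon$. Both cases satisfy (10).

For $s\ge3$ we have $U\ge cs\epsilon$ on the cluster. Applying (8) with a widely spread centre of mass gives $K_{\rm rel}\ge cs\epsilon/\Lambda$.

Let $\mathcal T$ denote the kinetic energy. Theorem 2, applied with doubled couplings, gives $K\ge\frac12\mathcal T-2N$. A convex combination of these two bounds yields

$$K_{\rm rel}\ge\frac{c\,\epsilon}\Lambda\,(\mathcal T_{\rm rel}+s).$$

Confine the centre of mass to an interval of length $R$, at bounded energy cost. The cluster then fits in an interval of length $(2s+1)R$. Comparison with the ideal three-component Bose gas there, at fugacity $1/e$, gives

$$\mathrm{Tr}\,e^{-\mathcal T_{\rm rel}}\le e^{CsR}.$$

Finally, $\epsilon/(\Lambda T')$ is of order $1/(\epsilon\Lambda)$, which is much larger than $R$. The chemical potentials contribute at most $e^{Cs}$. This proves (10).

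Now remove all walls that involve a cluster in one of these other levels. This only enlarges the domains, and leaves those clusters as an ideal Boltzmann gas. Hence

$$\Xi_L\le\Xi_L^{\rm imp}(\mu_1',\mu_2',T')\,\exp\Big(L\sum_sz_s\sqrt{sT'/4\pi}\Big).$$

By (10), the last factor contributes $o(\epsilon^3)$ to the pressure. The homogeneity and continuity of $\mathcal P$ complete the proof of (3). ∎

## Appendix E: Proof of Eq. (4)

We bound the energy of each ordering by coupling diffusions, following an idea of Borell [15].

**Lemma 4.** *Let $\tau_1,\dots,\tau_k>0$ and $\tau=\sum_j\tau_j$. On the Dirichlet simplex of length $L$,*

$$-\sum_j\tau_j^3\partial_j^2\ \ge\ \frac{\pi^2}3(1-k^{-2})\frac{\tau^3}{L^2}.$$

*Proof.* It suffices to bound the lowest eigenvalue $E$ on a smooth domain whose closure lies inside the simplex. Let $\psi>0$ be the normalized ground state there. The diffusion

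$$dX_j=\sqrt2\,\tau_j\,dB_j+2\tau_j^2\,\partial_j\ln\psi\,dt$$

has invariant density $\psi^2$. It never reaches the boundary, because $\psi$ vanishes linearly there.

Extend the indices by $X_{j+k}=X_j+L$ and $\tau_{j+k}=\tau_j$. Take $k$ stationary copies $X^a$, with the coordinate $X^a_{j+a}$ driven by the same Brownian motion $B_j$ in every copy.

The sums $Y_j=\sum_aX^a_{j+a}$ are ordered on a ring of length $kL$, with gaps bounded away from zero. They obey

$$dY_j=\sqrt2\,\tau\,dB_j+2v_j\,dt,\qquad v_j=\sum_a\tau_{j+a}^2\,\partial_{j+a}\ln\psi(X^a).$$

The Cauchy–Schwarz inequality gives $\mathbb E|v|^2\le\tau kE$.

Let $e^{-W}=\prod_{i<j}\sin[\pi(Y_j-Y_i)/kL]$ be the Tonks-Girardeau ground state on this ring. Its energy is $E_0=\pi^2(k^2-1)/(3kL^2)$, and $\Delta W=E_0+|\nabla W|^2$. Itô's formula gives

$$\frac d{dt}\mathbb E\,W(Y)=\mathbb E\big[\tau^2E_0+\tau^2|\nabla W|^2+2v\cdot\nabla W\big]\ge\tau^2E_0-\frac{kE}\tau .$$

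Since $W(Y)$ stays bounded, the right side cannot be positive. Thus $E\ge\tau^3E_0/k$. ∎

For $k_1$ atoms and $k_2$ pairs in any order, apply Lemma 4 with $\tau_j=s_j^{-1/3}$. Then $\tau=k_1+2^{-1/3}k_2$, and

$$y_1k_1+y_2k_2\le\tau\max(y_1,2^{1/3}y_2).$$

Since $\tau\le k$, the term $k^{-2}\tau^3/L^2$ shifts this maximum by only $O(L^{-2})$. Maximizing over $\tau\ge0$ and letting $L\to\infty$ gives the upper bound in (4). A single species attains it, which completes the proof of Theorem 1. ∎
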